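\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bn}{\boldsymbol{\nu}}
\newcommand{\mul}{\mathsf{m}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{subsection}
\makeatletter
\renewcommand\section{\@startsection{section}{1}{0pt}
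{-3.5ex plus -1ex minus -.2ex}{1.0ex plus .2ex}{\large\bf}}
\renewcommand\subsection{\@startsection{subsection}{2}{0pt}
{2.5ex plus 1ex minus .2ex}{-1em}{\bf}}
\makeatother

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{irem}{Remark}

\begin{document}

\title{\Large\bf Inverses of Mirkovi\'c-Vilonen cycles and the symmetry \\
of Mirkovi\'c-Vilonen bases of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove the symmetry conjecture of Baumann, Gaussent, and
Littelmann on Mirkovi\'c-Vilonen bases of tensor products, for every complex
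reductive group and any number of factors. The proof uses a polytopal estimate
to identify the effect of inversion in the loop group on the crystal of
Mirkovi\'c-Vilonen cycles. It follows that Mirkovi\'c-Vilonen bases are
preserved by the Chevalley involution and, up to explicit signs, by the longest
element of the Weyl group.
\end{abstract}

\section{Introduction.}

Our aim is to settle a conjecture of Baumann, Gaussent, and Littelmann
\cite{BGL} about the bases of tensor products that arise from the geometric
Satake correspondence. To this end we adapt the method by which Kato, Naito,
and Sagaki \cite{KNS} estimated the Mirkovi\'c-Vilonen (MV) polytopes in a
Demazure crystal.

To state the results, let $G$ be a complex connected reductive group, with
Langlands dual group $G^{\vee}$ and longest Weyl group element $w_{0}$. For a
dominant coweight $\lambda$ of $G$, let $L(\lambda)$ be the irreducible
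$G^{\vee}$-module of highest weight $\lambda$, and let $\CZ(\lambda)$ be the
set of MV cycles of highest weight $\lambda$ in the affine Grassmannian of $G$.
These cycles give a basis $\{v(b) \mid b \in \CZ(\lambda)\}$ of $L(\lambda)$
\cite{MV}, and they form a crystal \cite{BrGa}. Put $\lambda^{*}=-w_{0}\lambda$.
There is a unique bijection $\sigma:\CZ(\lambda) \to \CZ(\lambda^{*})$ that
interchanges the Kashiwara operators $e_{j}$ and $f_{j}$ for every $j$.

For a sequence $\bl=(\lambda_{1},\dots,\lambda_{n})$ of dominant coweights, the
module $L(\bl)=L(\lambda_{1}) \otimes \cdots \otimes L(\lambda_{n})$ has two
bases indexed by $\CZ(\bl)=\CZ(\lambda_{1}) \times \cdots \times
\CZ(\lambda_{n})$. One is the tensor product of the bases of the factors. The
other is the MV basis $\{v(\bb)\}$, which Goncharov and Shen \cite{GS} defined
by means of cycles in the convolution variety. For $\bb=(b_{1},\dots,b_{n})$,
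write
\begin{equation*}
v(b_{1}) \otimes \cdots \otimes v(b_{n})
 =\sum_{\bb' \in \CZ(\bl)} a(\bb,\bb')\,v(\bb').
\end{equation*}
It is shown in \cite{BGL} that the numbers $a(\bb,\bb')$ are intersection
multiplicities, and that they form a unitriangular matrix. Set
$\bl^{*}=(\lambda_{n}^{*},\dots,\lambda_{1}^{*})$ and
$\sigma(\bb)=(\sigma(b_{n}),\dots,\sigma(b_{1})) \in \CZ(\bl^{*})$. The
following was proposed in \cite[\S5]{BGL}.

\begin{conj}
For all $\bb,\bb' \in \CZ(\bl)$, we have
$a(\bb,\bb')=a(\sigma(\bb),\sigma(\bb'))$.
\end{conj}

The conjecture was known in type $A_{1}$. For $G^{\vee}=SL_{r}$, Petroulakis
\cite{Pe} reduced it to sequences of fundamental weights and verified it for
several families, among them $(2\omega_{1},\omega_{q})$,
$(\omega_{1}+\omega_{2},\omega_{q})$, $(\omega_{1},\omega_{1}+\omega_{q})$,
$(\omega_{1},\omega_{2}+\omega_{q})$, and their duals. To our knowledge the
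general case has remained open, even in type $A$.

\begin{ithm}[$=$ Theorem~\ref{thm:main}] \label{ithm1}
The conjecture holds for every $G$ and every sequence $\bl$.
\end{ithm}

From this we obtain a symmetry of the MV basis of a single irreducible module.
Let $E_{j},F_{j}$ be the Chevalley generators of the Lie algebra of $G^{\vee}$,
normalized as in \cite{BKK}. Let $\ol{w}_{0}$ be the standard lift of $w_{0}$,
and let $\xi$ be the Sch\"utzenberger involution of the crystal $\CZ(\lambda)$.

\begin{ithm}[$=$ Theorem~\ref{thm:chev}] \label{ithm2}
The linear map $L(\lambda) \to L(\lambda^{*})$, $v(b) \mapsto v(\sigma(b))$,
interchanges the actions of $E_{j}$ and $F_{j}$ for every $j$. Moreover,
\begin{equation*}
\ol{w}_{0}\,v(b)=(-1)^{\dim b}\,v(\xi(b))
\quad \text{\rm for all $b \in \CZ(\lambda)$}.
\end{equation*}
\end{ithm}

\begin{irem}
The first assertion is the counterpart of \cite[Proposition~21.1.2]{Lu} on
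canonical bases, and it was anticipated in \cite{BGL} as a consequence of the
conjecture. Baumann, Kamnitzer, and Knutson \cite{BKK} showed that $E_{j}$ acts
on the MV basis with nonnegative integer coefficients, and Theorem~\ref{ithm2}
gives the same for $F_{j}$. We also find that reversing the tensor factors
preserves the Satake basis of invariants up to a global sign
(Corollary~\ref{cor:satake}). This complements its invariance under rotation,
proved in \cite{BGL}.
\end{irem}

Both theorems come from one operation on MV cycles. Lift $b \in \CZ(\lambda)$
to the loop group of a Borel subgroup, apply $g \mapsto g^{-1}$, and project
back to the affine Grassmannian. The result is an MV cycle
$\iota(b) \in \CZ(\lambda^{*})$, which we call the inverse of $b$.

\begin{ithm}[$=$ Theorems~\ref{thm:iota} and \ref{thm:fusion}] \label{ithm3}
We have $\iota(b)=\sigma(b)$ for every MV cycle $b$. Also, the number
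$a(\bb,\bb')$ does not change when the entries of $\bb$ and $\bb'$ are inverted
and their order is reversed.
\end{ithm}

For the first assertion we follow the idea of \cite{KNS}, which in turn uses
Kashiwara's similarity of crystals \cite{Kas}. After its polytope is dilated by
a suitable integer $N$, an MV cycle becomes a twisted product of extremal
cycles, and the inverse of an extremal cycle is evident. The substitution
$t \mapsto t^{N}$ then shows that the polytope of $\iota(b)$ is contained in
that of $\sigma(b)$, and a finiteness argument gives equality. For the second
assertion, we construct a single scheme that is fibered in affine spaces over
both of the relevant Beilinson-Drinfeld families.

Inversion has been used before at the level of sheaves, where it is known to
induce the Chevalley involution of $G^{\vee}$ up to conjugation
\cite[\S VI.12]{FS}. The view of an MV cycle as a family of configurations of
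two lattices and a flag, on which inversion exchanges the lattices, is that of
\cite{GS}. What we add is the effect of inversion on the crystal, on the
transition matrices, and on the bases.

The contents are arranged as follows. In \S\ref{sec:MV}, we collect the facts
we need on MV cycles, polytopes, and bases, and we define inverses. In
\S\ref{sec:multi}, we prove the polytopal estimate. Taking the second assertion
of Theorem~\ref{ithm3} for granted, we then deduce Theorems~\ref{ithm1} and
\ref{ithm2}. That assertion is proved in \S\ref{sec:fusion}, independently of
\S\ref{sec:multi}. The Appendix contains a lemma on extremal vectors.

\section{Mirkovi\'c-Vilonen cycles and bases.}
\label{sec:MV}

\subsection{Basic notation.}

The map from $G$ to its adjoint group identifies the Schubert cells, the MV
cycles and their crystals, and the families of \S\ref{subsec:BGL} for the two
groups. So we may, and do, assume that $G$ is semisimple of adjoint type. Then
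$G^{\vee}$ is simply connected.

Fix a maximal torus $T$ and a Borel subgroup $B \supset T$ with unipotent
radical $U$. As in \cite{KNS}, the roots in $B$ are the negative ones. We write
$\alpha_{j}$ and $h_{j}$ ($j \in I$) for the simple roots and coroots of $G$,
$\rho$ for the half-sum of the positive roots, $W$ for the Weyl group, and
${}^{w}U$ for the conjugate of $U$ by $w \in W$. For coweights $\nu,\nu'$, the
inequality $\nu \ge \nu'$ means $\nu-\nu' \in \sum_{j} \BZ_{\ge 0}h_{j}$. For a
sequence $\bl$, put $|\bl|=\lambda_{1}+\cdots+\lambda_{n}$. All crystals are
crystals for $G^{\vee}$, and their tensor products follow Kashiwara's rule.

\subsection{MV cycles and MV polytopes.}

Let $\CO=\BC[[t]]$, $\CK=\BC((t))$, and $\Gr=G(\CK)/G(\CO)$, and write $[g]$
for the image of $g \in G(\CK)$ in $\Gr$. We set
\begin{equation*}
\Gr^{\lambda}=G(\CO)[t^{\lambda}], \qquad
S^{w}_{\nu}={}^{w}U(\CK)[t^{\nu}], \qquad S_{\nu}=S^{e}_{\nu}.
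\end{equation*}
For each $w$, the orbits $S^{w}_{\nu}$ partition $\Gr$, and by \cite[\S3]{MV},
\begin{equation} \label{eq:closure}
\ol{S^{w}_{\nu}}=\bigsqcup_{w^{-1}\gamma \,\ge\, w^{-1}\nu} S^{w}_{\gamma}.
\end{equation}

For dominant $\lambda$, the variety $\Gr^{\lambda} \cap S_{\nu}$ is empty or of
pure dimension $\pair{\lambda-\nu}{\rho}$. We denote the set of its irreducible
components by $\CZ(\lambda)_{\nu}$, and put
$\CZ(\lambda)=\bigsqcup_{\nu}\CZ(\lambda)_{\nu}$. Thus our MV cycles are
locally closed, and $b \in \CZ(\lambda)_{\nu}$ is recovered from its closure in
$\Gr$ by $b=\ol{b} \cap \Gr^{\lambda} \cap S_{\nu}$. Each $b$ is stable under
the connected group $B(\CO)$.

By \cite{BrGa}, the set $\CZ(\lambda)$ is a crystal isomorphic to the crystal
basis of $L(\lambda)$, in which $\CZ(\lambda)_{\nu}$ has weight $\nu$. For
$\gamma \in W\lambda$, the set $\CZ(\lambda)_{\gamma}$ has a single element
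$b_{\gamma}$, called an extremal MV cycle.

\begin{thm}[{\cite{Kam1}, \cite{Kam2}; see \cite[\S\S2.2--2.4]{KNS}}]
\label{thm:Kam}
For each $b \in \CZ(\lambda)$, there are unique coweights $\mu_{w}(b)$,
$w \in W$, such that $\bigcap_{w \in W}S^{w}_{\mu_{w}(b)}$ is a dense subset of
$\ol{b}$. The MV polytope $P(b)=\Conv\{\mu_{w}(b) \mid w \in W\}$ satisfies
\begin{equation} \label{eq:poly}
P(b)=\bigcap_{w \in W}
 \Bigl(\mu_{w}(b)+\sum_{j \in I}\BR_{\ge 0}\,wh_{j}\Bigr).
\end{equation}
The map $b \mapsto P(b)$ is an isomorphism from $\CZ(\lambda)$ onto the crystal
of MV polytopes of highest weight $\lambda$.
\end{thm}

We put $b^{\circ}=b \cap \bigcap_{w}S^{w}_{\mu_{w}(b)}$. This set contains a
dense open subset of $b$.

\subsection{Twisted products and MV bases.}
\label{subsec:basis}

Let $\Gr^{\bl}$ be the twisted product of $\Gr^{\lambda_{1}},\dots,
\Gr^{\lambda_{n}}$. Its points are the classes $[g_{1},\dots,g_{n}]$ in
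\begin{equation*}
G(\CK) \times^{G(\CO)} \cdots \times^{G(\CO)} G(\CK)/G(\CO)
\end{equation*}
with $[g_{k}] \in \Gr^{\lambda_{k}}$ for all $k$. Let
$\mul([g_{1},\dots,g_{n}])=[g_{1} \cdots g_{n}]$. For
$b \in \CZ(\lambda)_{\nu}$ and $\bb \in \CZ(\bl)$, we set
\begin{equation*}
\ti{b}=\bigl\{g \in U(\CK)t^{\nu} \bigm| [g] \in b\bigr\}, \qquad
b_{1} \ltimes \cdots \ltimes b_{n}=
 \bigl\{[g_{1},\dots,g_{n}] \bigm| g_{k} \in \ti{b}_{k}\bigr\}.
\end{equation*}
Let $\CZ(\bl)_{\nu}$ be the set of $\bb$ for which the weights of the $b_{k}$
add up to $\nu$. For such $\bb$, let $Y(\bb)$ be the closure of
$b_{1} \ltimes \cdots \ltimes b_{n}$ in $\Gr^{\bl} \cap \mul^{-1}(S_{\nu})$.

We recall the following from \cite[\S\S2.2--2.3]{BGL}. The $Y(\bb)$,
$\bb \in \CZ(\bl)_{\nu}$, are the distinct irreducible components of
$\Gr^{\bl} \cap \mul^{-1}(S_{\nu})$, and each has dimension
$\pair{|\bl|-\nu}{\rho}$. Under the geometric Satake correspondence,
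restriction to the open stratum $\Gr^{\bl}$ identifies the weight space
$L(\bl)_{\nu}$ with the top Borel-Moore homology of
$\Gr^{\bl} \cap \mul^{-1}(S_{\nu})$. The vector $v(\bb)$ is the fundamental
class of $Y(\bb)$. This defines the MV basis, and hence the numbers
$a(\bb,\bb')$. They vanish unless $\bb$ and $\bb'$ have the same weight.

Twisted products are related to tensor products of crystals by the following
theorem of Braverman and Gaitsgory.

\begin{thm}[{\cite{BrGa}; see \cite[Theorem~4.2.4]{KNS}}] \label{thm:BG}
Let $b_{k} \in \CZ(\lambda_{k})$ for $k=1,2$. The closure of
$\mul(b_{1} \ltimes b_{2})$ is equal to $\ol{b}$ for some dominant
$\lambda \le \lambda_{1}+\lambda_{2}$ and some $b \in \CZ(\lambda)$, and
$b_{2} \otimes b_{1}$ is the image of $b$ under an embedding of crystals
$\CZ(\lambda) \hookrightarrow \CZ(\lambda_{2}) \otimes \CZ(\lambda_{1})$.
\end{thm}

We use the symbol $\kappa$ for the unique embedding
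$\CZ(\lambda_{1}+\lambda_{2}) \hookrightarrow
\CZ(\lambda_{2}) \otimes \CZ(\lambda_{1})$, for any $\lambda_{1},\lambda_{2}$.
By the theorem, $\kappa(b)=b_{2} \otimes b_{1}$ if and only if
$\mul(b_{1} \ltimes b_{2})$ is dense in $\ol{b}$.

\subsection{Inverses of MV cycles.}

Let $\BA^{\infty}=\Spec \BC[y_{1},y_{2},\dots]$. We call a morphism
$q:\ti{X} \to X$ an \emph{affine fibration} if $X$ is of finite type over $\BC$
and, Zariski locally on $X$, the map $q$ is the projection
$X \times \BA^{\infty} \to X$.

\begin{lem} \label{lem:fib}
Let $q:\ti{X} \to X$ be an affine fibration.

{\rm (1)} If $Y \subset X$ is constructible, then the $\BC$-points of
$q^{-1}(Y)$ are dense in $q^{-1}(\ol{Y})$. If $Y$ is an integral closed
subscheme, then so is $q^{-1}(Y)$. In particular, $q^{-1}$ induces a bijection
on irreducible components.

{\rm (2)} Let $Y \subset X'$ be integral closed subschemes of $X$. Let $A$ be
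the local ring of $X'$ along $Y$, and $\ti{A}$ that of $q^{-1}(X')$ along
$q^{-1}(Y)$. If $\mathfrak{a} \subset A$ is an ideal of finite colength, then
$A/\mathfrak{a}$ and $\ti{A}/\mathfrak{a}\ti{A}$ have the same length.
\end{lem}

\begin{proof}
We may assume that $X$ is affine and $\ti{X}=X \times \BA^{\infty}$. A regular
function on $\ti{X}$ involves only finitely many $y_{i}$, so (1) follows from
the same assertions for the projections $X \times \BA^{k} \to X$.

For (2), let $\mathfrak{m}$ be the maximal ideal of $A$. Then $\ti{A}$ is the
localization of $A[y_{1},y_{2},\dots]$ at the prime ideal generated by
$\mathfrak{m}$. Hence $\ti{A}$ is flat over $A$, and $\mathfrak{m}\ti{A}$ is
its maximal ideal. Tensoring a composition series of $A/\mathfrak{a}$ with
$\ti{A}$ therefore gives a composition series of $\ti{A}/\mathfrak{a}\ti{A}$.
\end{proof}

The group $U(\CO)$ is isomorphic to $\BA^{\infty}$ as a scheme, and it is the
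limit of a tower of extensions by vector groups. So a $U(\CO)$-torsor over an
affine scheme is trivial, and a $U(\CO)$-torsor over a scheme of finite type is
an affine fibration.

\begin{prop} \label{prop:inv}
For each $b \in \CZ(\lambda)_{\nu}$, there is a unique
$\iota(b) \in \CZ(\lambda^{*})_{-\nu}$ such that
\begin{equation*}
\ti{\iota(b)}=\bigl\{g^{-1} \bigm| g \in \ti{b}\bigr\}.
\end{equation*}
We have $\iota(\iota(b))=b$, and $\iota(b_{\gamma})=b_{-\gamma}$ for
$\gamma \in W\lambda$.
\end{prop}

\begin{proof}
The scheme $\Sigma^{\lambda}_{\nu}=U(\CK)t^{\nu} \cap G(\CO)t^{\lambda}G(\CO)$
is a $U(\CO)$-torsor over $\Gr^{\lambda} \cap S_{\nu}$. By
Lemma~\ref{lem:fib}\,(1), its irreducible components are the $\ti{b}$,
$b \in \CZ(\lambda)_{\nu}$. Since $t^{\nu}$ normalizes $U(\CK)$ and
$-\lambda \in W\lambda^{*}$, inversion is an isomorphism
$\Sigma^{\lambda}_{\nu} \to \Sigma^{\lambda^{*}}_{-\nu}$. It therefore induces
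a bijection on irreducible components. The last formula holds because
$\CZ(\lambda^{*})_{-\gamma}$ has only one element.
\end{proof}

\begin{lem} \label{lem:cartan}
If $b \in \CZ(\lambda_{1}+\lambda_{2})$ and $\kappa(b)=b_{2} \otimes b_{1}$,
then $\kappa(\iota(b))=\iota(b_{1}) \otimes \iota(b_{2})$.
\end{lem}

\begin{proof}
Put $\lambda=\lambda_{1}+\lambda_{2}$, and let $\nu$ be the weight of $b$.
Consider the irreducible set
\begin{equation*}
M=\mul\bigl(\iota(b_{2}) \ltimes \iota(b_{1})\bigr)
 =\bigl\{[(g_{1}g_{2})^{-1}] \bigm|
   g_{1} \in \ti{b}_{1},\ g_{2} \in \ti{b}_{2}\bigr\}
 \subset \ol{\Gr^{\lambda^{*}}}.
\end{equation*}
By Theorem~\ref{thm:BG}, all the points $[g_{1}g_{2}]$ lie in $\ol{b}$, and
some of them lie in $\Gr^{\lambda}$. Hence $M$ meets $\Gr^{\lambda^{*}}$.

Suppose that $[(g_{1}g_{2})^{-1}] \in \Gr^{\lambda^{*}}$. Then
$[g_{1}g_{2}] \in \ol{b} \cap \Gr^{\lambda} \cap S_{\nu}=b$. As
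$g_{1}g_{2} \in U(\CK)t^{\nu}$, we get $g_{1}g_{2} \in \ti{b}$, and so
$[(g_{1}g_{2})^{-1}] \in \iota(b)$. Thus the dense subset
$M \cap \Gr^{\lambda^{*}}$ of $M$ is contained in $\iota(b)$.

By Theorem~\ref{thm:BG} again, $\ol{M}$ is the closure of an MV cycle of weight
$-\nu$. Its highest weight is $\lambda^{*}$, because $M$ meets
$\Gr^{\lambda^{*}}$. This cycle must then be $\iota(b)$, and the assertion
follows.
\end{proof}

\section{$N$-multiple maps and the symmetry of MV bases.}
\label{sec:multi}

\subsection{$N$-multiple maps and the bijection $\sigma$.}

For $N \in \BZ_{\ge 1}$, let
$G_{N}:\CZ(N\lambda) \hookrightarrow \CZ(\lambda)^{\otimes N}$ be the unique
embedding of crystals. By Theorem~\ref{thm:Kam}, the results of \cite[\S3]{KNS}
on polytopes can be restated for cycles as follows.

\begin{prop}[{\cite[Lemma~3.1.1, Propositions~3.1.3 and 3.2.1]{KNS}}]
\label{prop:KNS}
Let $b \in \CZ(\lambda)$.

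{\rm (1)} For each $N \ge 1$, there is an MV cycle
$N \cdot b \in \CZ(N\lambda)$ with $\mu_{w}(N \cdot b)=N\mu_{w}(b)$ for all
$w \in W$. Thus $P(N \cdot b)=N \cdot P(b)$. For $j \in I$, we have
$N \cdot (e_{j}b)=e_{j}^{N}(N \cdot b)$ and
$N \cdot (f_{j}b)=f_{j}^{N}(N \cdot b)$.

{\rm (2)} There exist $N \ge 1$ and $\gamma_{1},\dots,\gamma_{N} \in W\lambda$
such that
$G_{N}(N \cdot b)=b_{\gamma_{1}} \otimes \cdots \otimes b_{\gamma_{N}}$.
\end{prop}

The bijection $\sigma:\CZ(\lambda) \to \CZ(\lambda^{*})$ satisfies
$\sigma e_{j}=f_{j}\sigma$ and $\sigma f_{j}=e_{j}\sigma$. In Littelmann's
model it is given by running a path backwards \cite{Li}. It negates weights, so
$\sigma(b_{\gamma})=b_{-\gamma}$ for $\gamma \in W\lambda$.

\begin{lem} \label{lem:sigma}
{\rm (1)} We have $\sigma(N \cdot b)=N \cdot \sigma(b)$.

{\rm (2)} If $\kappa(b)=b_{2} \otimes b_{1}$, then
$\kappa(\sigma(b))=\sigma(b_{1}) \otimes \sigma(b_{2})$.
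\end{lem}

\begin{proof}
In (1), both sides are equal to $b_{-N\lambda}$ when $b=b_{\lambda}$. Replacing
$b$ by $f_{j}b$ has the effect of applying $e_{j}^{N}$ to each side. Since
$\CZ(\lambda)$ is generated from $b_{\lambda}$ by the $f_{j}$, this gives (1).

For (2), recall the tensor product rule. The operator $f_{j}$ acts on the left
factor of $c \otimes c'$ exactly when $\varphi_{j}(c)>\varepsilon_{j}(c')$, and
$e_{j}$ acts on the right factor exactly when
$\varphi_{j}(c)<\varepsilon_{j}(c')$. Since $\sigma$ interchanges
$\varepsilon_{j}$ and $\varphi_{j}$, the map
$s(c \otimes c')=\sigma(c') \otimes \sigma(c)$ satisfies $sf_{j}=e_{j}s$. Both
$s\kappa$ and $\kappa\sigma$ send $b_{\lambda_{1}+\lambda_{2}}$ to
$b_{-\lambda_{1}} \otimes b_{-\lambda_{2}}$, and both turn $f_{j}$ into
$e_{j}$. Hence they are equal.
\end{proof}

\subsection{Polytopal estimate of inverses.}

The definition of $\iota$ does not show that it commutes with the $N$-multiple
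maps. It does give one inclusion.

\begin{prop} \label{prop:estimate}
For $b \in \CZ(\lambda)$ and $N \ge 1$, we have
\begin{equation*}
N \cdot P(\iota(b)) \subset P(\iota(N \cdot b)).
\end{equation*}
\end{prop}

\begin{proof}
Let $\nu$ be the weight of $b$. The substitution $t \mapsto t^{N}$ defines a
group endomorphism $\phi$ of $G(\CK)$. It maps $G(\CO)$ and each
${}^{w}U(\CK)$ into itself, and it sends $t^{\gamma}$ to $t^{N\gamma}$.
Consequently,
\begin{equation} \label{eq:phi}
[g] \in S^{w}_{\gamma} \ \Longrightarrow \ [\phi(g)] \in S^{w}_{N\gamma},
\qquad
[g] \in \Gr^{\lambda} \ \Longrightarrow \ [\phi(g)] \in \Gr^{N\lambda}.
\end{equation}

Each of the conditions $[g] \in b^{\circ}$ and $[g^{-1}] \in \iota(b)^{\circ}$
holds on a dense open subset of the irreducible scheme $\ti{b}$. By
Lemma~\ref{lem:fib}\,(1), some $\BC$-point $g$ of $\ti{b}$ satisfies both.

By \eqref{eq:phi}, the point $[\phi(g)]$ lies in
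$\bigcap_{w}S^{w}_{N\mu_{w}(b)}$, which is contained in $\ol{N \cdot b}$ by
Theorem~\ref{thm:Kam}. It also lies in $\Gr^{N\lambda} \cap S_{N\nu}$, and
hence in $N \cdot b$. Since $\phi(g) \in U(\CK)t^{N\nu}$, we obtain
$\phi(g) \in \ti{N \cdot b}$. Therefore
\begin{equation*}
[\phi(g^{-1})]=[\phi(g)^{-1}] \in \iota(N \cdot b) \subset
 \ol{S^{w}_{\mu_{w}(\iota(N \cdot b))}} \quad \text{for all $w \in W$}.
\end{equation*}
On the other hand, \eqref{eq:phi} shows that
$[\phi(g^{-1})] \in S^{w}_{N\mu_{w}(\iota(b))}$. By \eqref{eq:closure}, it
follows that
\begin{equation*}
w^{-1}\bigl(N\mu_{w}(\iota(b))\bigr) \ge w^{-1}\mu_{w}(\iota(N \cdot b))
\quad \text{for all $w \in W$}.
\end{equation*}
The desired inclusion now follows from \eqref{eq:poly}.
\end{proof}

\begin{thm} \label{thm:iota}
For every $b \in \CZ(\lambda)$, we have $\iota(b)=\sigma(b)$.
\end{thm}

\begin{proof}
The map $G_{N}$ is a composite of embeddings $\kappa$, and this composite does
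not depend on the bracketing. So Lemma~\ref{lem:cartan} and
Lemma~\ref{lem:sigma}\,(2) give the following by induction on $N$: if
$G_{N}(c)=c_{1} \otimes \cdots \otimes c_{N}$, then
\begin{equation*}
G_{N}(\iota(c))=\iota(c_{N}) \otimes \cdots \otimes \iota(c_{1}), \qquad
G_{N}(\sigma(c))=\sigma(c_{N}) \otimes \cdots \otimes \sigma(c_{1}).
\end{equation*}
Choose $N$ as in Proposition~\ref{prop:KNS}\,(2), and take $c=N \cdot b$. All
the $c_{k}$ are then extremal, and $\iota$ and $\sigma$ agree on extremal
cycles. Since $G_{N}$ is injective, we get
\begin{equation*}
\iota(N \cdot b)=\sigma(N \cdot b)=N \cdot \sigma(b).
\end{equation*}
Proposition~\ref{prop:estimate} then gives
$N \cdot P(\iota(b)) \subset N \cdot P(\sigma(b))$. Hence
\begin{equation} \label{eq:incl}
P(\iota(b)) \subset P(\sigma(b)) \quad \text{for all $b \in \CZ(\lambda)$}.
\end{equation}

Now $\pi=\sigma\iota^{-1}$ is a permutation of the finite set
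$\CZ(\lambda^{*})$, say of order $k$. By \eqref{eq:incl}, each
$c \in \CZ(\lambda^{*})$ satisfies
\begin{equation*}
P(c) \subset P(\pi c) \subset \cdots \subset P(\pi^{k}c)=P(c).
\end{equation*}
Thus $P(\pi c)=P(c)$, and so $\pi c=c$ by Theorem~\ref{thm:Kam}.
\end{proof}

\subsection{Main results.}

From here to the end of this section we use Theorems~\ref{thm:fusion} and
\ref{thm:BGL} below.

\begin{thm} \label{thm:main}
For every sequence $\bl$ of dominant coweights and all
$\bb,\bb' \in \CZ(\bl)$, we have $a(\bb,\bb')=a(\sigma(\bb),\sigma(\bb'))$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:fusion} gives this equality with
$\iota(\bb)=(\iota(b_{n}),\dots,\iota(b_{1}))$ and $\iota(\bb')$ in place of
$\sigma(\bb)$ and $\sigma(\bb')$. By Theorem~\ref{thm:iota}, these are the same
tuples.
\end{proof}

One consequence is that a vanishing condition coming from the first tensor
factor has a counterpart for the last one.

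\begin{cor}
If $a(\bb,\bb') \ne 0$, then $b'_{1} \subset \ol{b_{1}}$ and
$\sigma(b'_{n}) \subset \ol{\sigma(b_{n})}$.
\end{cor}

\begin{proof}
In the notation of \S\ref{subsec:BGL}, we have $\CY(\bb') \subset \CX(\bb)$.
The projection $\CG^{\bl} \to \Gr^{\lambda_{1}}$ to the first factor maps
$\CX(\bb)$ into $\ol{b_{1}}$, and the image of $\CY(\bb')$ contains $b'_{1}$.
This gives the first inclusion. The second follows from the first and
Theorem~\ref{thm:main}.
\end{proof}

\subsection{Application to the action of $G^{\vee}$.}
\label{subsec:chev}

Let $E_{j},F_{j}$ ($j \in I$) be Chevalley generators of the Lie algebra of
$G^{\vee}$, with $[E_{j},F_{j}]=\alpha_{j}$. We write $E_{j}^{(k)}$ and
$F_{j}^{(k)}$ for divided powers. By \cite{BKK}, the $E_{j}$ can be normalized
so that the MV basis of every $L(\lambda)$ has the following two properties,
and we fix this normalization.
\begin{itemize}
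\item[(a)] The matrix entries of $E_{j}$ are nonnegative integers.
\item[(b)] If $E_{j}^{k}v(b) \ne 0$ and $E_{j}^{k+1}v(b)=0$, then
$E_{j}^{(k)}v(b)$ belongs to the MV basis.
\end{itemize}
Let $\gamma \in W\lambda$ with $k=\pair{\gamma}{\alpha_{j}} \ge 0$. By (b) and
the representation theory of $\mathfrak{sl}_{2}$,
\begin{equation} \label{eq:ext}
E_{j}^{(k)}v(b_{s_{j}\gamma})=v(b_{\gamma}), \qquad
F_{j}^{(k)}v(b_{\gamma})=v(b_{s_{j}\gamma}).
\end{equation}
Let $\ol{w}$ be the lift of $w \in W$ determined by
$\ol{s}_{j}=\exp(-E_{j})\exp(F_{j})\exp(-E_{j})$. Then \eqref{eq:ext} gives
$v(b_{w\lambda})=\ol{w}\,v(b_{\lambda})$. Define $j^{*}$ by
$\alpha_{j^{*}}=-w_{0}\alpha_{j}$. We have
$\ol{w}_{0}E_{j}=-F_{j^{*}}\ol{w}_{0}$ and
$\ol{w}_{0}F_{j}=-E_{j^{*}}\ol{w}_{0}$.

Let $\theta$ be an automorphism of $G$ that preserves $T$ and $B$ and acts on
coweights by $-w_{0}$. It induces a bijection
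$\theta:\CZ(\lambda) \to \CZ(\lambda^{*})$, which relabels the Kashiwara
operators by $j \mapsto j^{*}$. Thus $\xi=\theta\sigma$ is the
Sch\"utzenberger involution of $\CZ(\lambda)$. By transport of structure in
Theorems~\ref{thm:BG} and \ref{thm:BGL}, the map $\theta$, applied to each
factor, commutes with $\kappa$ and preserves the numbers $a(\bb,\bb')$.

Let $R=\bigoplus_{\lambda}L(\lambda)$, the sum being over all dominant
coweights. We define a product on $R$ by the $G^{\vee}$-homomorphisms
$L(\lambda_{1}) \otimes L(\lambda_{2}) \to L(\lambda_{1}+\lambda_{2})$ with
$v(b_{\lambda_{1}})v(b_{\lambda_{2}})=v(b_{\lambda_{1}+\lambda_{2}})$. Then $R$
is a commutative domain (see the Appendix), on which $G^{\vee}$ acts by
automorphisms.

\begin{lem} \label{lem:ring}
The linear maps $R \to R$ defined by $v(b) \mapsto v(\sigma(b))$ and by
$v(b) \mapsto v(\xi(b))$ are ring automorphisms.
\end{lem}

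\begin{proof}
Put $\bl=(\lambda_{1},\lambda_{2})$ and $\lambda=\lambda_{1}+\lambda_{2}$. The
convolution map is an isomorphism over $\Gr^{\lambda}$. So there is a morphism
$IC_{\lambda_{1}} * IC_{\lambda_{2}} \to IC_{\lambda}$ of perverse sheaves that
is the identity over $\Gr^{\lambda}$. Let $p:L(\bl) \to L(\lambda)$ be the
corresponding $G^{\vee}$-homomorphism.

In the description of \S\ref{subsec:basis}, the map $p$ restricts Borel-Moore
classes from $\Gr^{\bl} \cap \mul^{-1}(S_{\nu})$ to its open subset lying over
$\Gr^{\lambda}$. By Theorem~\ref{thm:BG}, it sends $v(b',b'')$ to $v(b)$ if
$b'' \otimes b'=\kappa(b)$, and to $0$ if $b'' \otimes b'$ is not in the image
of $\kappa$. As the transition matrix is unitriangular, $p$ sends
$v(b_{\lambda_{1}}) \otimes v(b_{\lambda_{2}})$ to $v(b_{\lambda})$. Hence $p$
is the product of $R$. Writing $\kappa(b)=b'' \otimes b'$, we obtain
\begin{equation*}
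v(b_{1})\,v(b_{2})=\sum_{b \in \CZ(\lambda)}
 a\bigl((b_{1},b_{2}),(b',b'')\bigr)\,v(b).
\end{equation*}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:sigma}\,(2), the coefficient of
$v(b)$ here is equal to the coefficient of $v(\sigma(b))$ in
$v(\sigma(b_{2}))\,v(\sigma(b_{1}))$. Since $R$ is commutative, the first map
is multiplicative. The same formula shows that $v(b) \mapsto v(\theta(b))$ is
multiplicative, and hence so is the second map.
\end{proof}

\begin{thm} \label{thm:chev}
{\rm (1)} The linear map $\sigma:L(\lambda) \to L(\lambda^{*})$,
$v(b) \mapsto v(\sigma(b))$, satisfies $\sigma E_{j}=F_{j}\sigma$ and
$\sigma F_{j}=E_{j}\sigma$ for all $j \in I$.

{\rm (2)} For all $b \in \CZ(\lambda)$, we have
$\ol{w}_{0}\,v(b)=(-1)^{\dim b}\,v(\xi(b))$.
\end{thm}

\begin{proof}
(1) For each $\lambda$, there is a unique linear isomorphism
$\tau:L(\lambda) \to L(\lambda^{*})$ with $\tau E_{j}=F_{j}\tau$,
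$\tau F_{j}=E_{j}\tau$, and $\tau v(b_{\lambda})=v(b_{-\lambda})$. Since
$v(b_{-\lambda})=\ol{w}_{0}\,v(b_{\lambda^{*}})$, we have
$v(b_{-\lambda_{1}})v(b_{-\lambda_{2}})=v(b_{-\lambda_{1}-\lambda_{2}})$. As
$L(\lambda_{1}+\lambda_{2})$ occurs exactly once in
$L(\lambda_{1}) \otimes L(\lambda_{2})$, it follows that $\tau$ is a ring
automorphism of $R$.

By \eqref{eq:ext} and induction on the length of $w$, we have
$\tau v(b_{w\lambda})=v(b_{-w\lambda})$ for all $w \in W$. So the ring
automorphisms $\tau$ and $\sigma$ agree on all extremal vectors. These vectors
generate the field of fractions of $R$ by Lemma~\ref{lem:field}. Hence
$\tau=\sigma$.

(2) Define $\eta:R \to R$ by
$\eta(v)=(-1)^{\pair{\lambda-\nu}{\rho}}\,\ol{w}_{0}\,v$ for
$v \in L(\lambda)_{\nu}$. This is a ring automorphism, and it satisfies
$\eta F_{j}=E_{j^{*}}\eta$ and $\eta v(b_{\lambda})=v(b_{w_{0}\lambda})$. By
\eqref{eq:ext}, we get $\eta v(b_{\gamma})=v(b_{w_{0}\gamma})=
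v(\xi(b_{\gamma}))$ for all $\gamma \in W\lambda$. Lemmas~\ref{lem:ring} and
\ref{lem:field} now show that $\eta v(b)=v(\xi(b))$ for all $b$. Finally,
$\dim b=\pair{\lambda-\nu}{\rho}$ for $b \in \CZ(\lambda)_{\nu}$.
\end{proof}

The $G^{\vee}$-invariant vectors in the MV basis of $L(\bl)$ form a basis of
the space of invariants, called the Satake basis \cite{BGL}. Let $\mathsf{r}$
be the linear map
$v_{1} \otimes \cdots \otimes v_{n} \mapsto v_{n} \otimes \cdots \otimes v_{1}$,
and put $\xi(\bb)=(\xi(b_{n}),\dots,\xi(b_{1}))$.

\begin{cor} \label{cor:satake}
{\rm (1)} The matrix entries of $F_{j}$ in the MV basis of $L(\lambda)$ are
nonnegative integers.

{\rm (2)} For $\bb \in \CZ(\bl)_{\nu}$, we have
\begin{equation*}
\mathsf{r}\,\ol{w}_{0}\,v(\bb)=(-1)^{\pair{|\bl|-\nu}{\rho}}\,v(\xi(\bb)).
\end{equation*}
In particular, $(-1)^{\pair{|\bl|}{\rho}}\,\mathsf{r}$ maps the Satake basis of
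$L(\lambda_{1},\dots,\lambda_{n})$ onto that of
$L(\lambda_{n},\dots,\lambda_{1})$.
\end{cor}

\begin{proof}
Part (1) follows from property (a) and Theorem~\ref{thm:chev}\,(1). For (2),
Theorem~\ref{thm:main} and the invariance under $\theta$ give
$a(\xi(\bb),\xi(\bb'))=a(\bb,\bb')$. Since the transition matrix is invertible,
the linear map
\begin{equation*}
v(b_{1}) \otimes \cdots \otimes v(b_{n}) \mapsto
v(\xi(b_{n})) \otimes \cdots \otimes v(\xi(b_{1}))
\end{equation*}
sends $v(\bb)$ to $v(\xi(\bb))$. By Theorem~\ref{thm:chev}\,(2), this map is
equal to $(-1)^{\pair{|\bl|-\nu}{\rho}}\,\mathsf{r}\,\ol{w}_{0}$ on
$L(\bl)_{\nu}$. An invariant vector has weight $0$ and is fixed by
$\ol{w}_{0}$, which gives the last assertion.
\end{proof}

\section{Inversion in the Beilinson-Drinfeld family.}
\label{sec:fusion}

\subsection{Invariance of the transition matrix.}

For $\bb \in \CZ(\bl)$, we set
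$\iota(\bb)=(\iota(b_{n}),\dots,\iota(b_{1})) \in \CZ(\bl^{*})$.

\begin{thm} \label{thm:fusion}
For all $\bb,\bb' \in \CZ(\bl)$, we have
$a(\bb,\bb')=a(\iota(\bb),\iota(\bb'))$.
\end{thm}

We prove this in \S\ref{subsec:prf}, after recalling how the two sides are
computed.

\subsection{Baumann-Gaussent-Littelmann's formula for the transition matrix.}
\label{subsec:BGL}

Let $\BA^{n}$ have coordinates $x_{1},\dots,x_{n}$. Let $\Delta$ be the small
diagonal, and let $\Omega$ be the open set where the $x_{k}$ are distinct. For
a $\BC$-algebra $A$ and $x \in \BA^{n}(A)$, let $\CO_{x}$ be the completion of
$A[z]$ along $p_{x}=\prod_{k}(z-x_{k})$, and put $\CK_{x}=\CO_{x}[p_{x}^{-1}]$.
For an affine algebraic group $H$, let $L^{+}H$ and $LH$ be the group functors
over $\BA^{n}$ whose points over $x$ are $H(\CO_{x})$ and $H(\CK_{x})$.

Let $L^{\lambda}_{k}G \subset LG$ be the double coset
$L^{+}G\,(z-x_{k})^{\lambda}L^{+}G$, taken as a sheaf. In the coordinate
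$t=z-x_{k}$, it is an $L^{+}G$-torsor over $\BA^{n} \times \Gr^{\lambda}$. We
set
\begin{equation*}
\CP^{\bl}=L^{\lambda_{1}}_{1}G \times^{L^{+}G} \cdots \times^{L^{+}G}
 L^{\lambda_{n}}_{n}G, \qquad
\CG^{\bl}=\CP^{\bl}/L^{+}G.
\end{equation*}
The variety $\CG^{\bl}$ is smooth over $\BA^{n}$. It is the stratum of type
$\bl$ in the Beilinson-Drinfeld convolution variety. (In \cite{BGL} it is
defined with polynomial loops, which gives the same space by Beauville-Laszlo
gluing.) The scheme $\CP^{\bl}$ is an $L^{+}G$-torsor over $\CG^{\bl}$. A point
$(x;[g_{1},\dots,g_{n}])$ of $\CP^{\bl}$ has a well-defined product
$g=g_{1} \cdots g_{n} \in G(\CK_{x})$.

Over $\Delta$, the coordinate $t=z-x_{1}$ gives
$\CG^{\bl}|_{\Delta}=\Delta \times \Gr^{\bl}$. Over $\Omega$, let
$g^{(k)} \in G(\CK)$ be the expansion of the product $g$ at $z=x_{k}$ in the
coordinate $t=z-x_{k}$. The points $[g^{(k)}]$ give the factorization
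isomorphism
\begin{equation*}
\CG^{\bl}|_{\Omega}=
 \Omega \times \Gr^{\lambda_{1}} \times \cdots \times \Gr^{\lambda_{n}}.
\end{equation*}
For $\bb \in \CZ(\bl)$, we define subvarieties of $\CG^{\bl}$, with their
reduced structures, by
\begin{equation*}
\CX(\bb)=\ol{\Omega \times b_{1} \times \cdots \times b_{n}}, \qquad
\CY(\bb)=\Delta \times Y(\bb).
\end{equation*}

\begin{thm}[{\cite[\S5]{BGL}}] \label{thm:BGL}
Let $\bb,\bb' \in \CZ(\bl)_{\nu}$. If $\CY(\bb') \not\subset \CX(\bb)$, then
$a(\bb,\bb')=0$. Otherwise $\CX(\bb)$ meets $\CG^{\bl}|_{\Delta}$ properly
along $\CY(\bb')$, and $a(\bb,\bb')$ is the multiplicity of $\CY(\bb')$ in the
intersection product $\CX(\bb) \cdot \CG^{\bl}|_{\Delta}$ in $\CG^{\bl}$.
\end{thm}

\begin{rem} \label{rem:samuel}
The subvariety $\CG^{\bl}|_{\Delta}$ is regularly embedded, with ideal
$\Fq=(x_{1}-x_{2},\dots,x_{n-1}-x_{n})$. So the multiplicity above is the
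Samuel multiplicity of $\Fq$ in the local ring $A$ of $\CX(\bb)$ along
$\CY(\bb')$ \cite[\S7.1]{Fu}. In particular, it is determined by the lengths of
the rings $A/\Fq^{k}A$, $k \ge 1$.
\end{rem}

\subsection{Proof of the invariance.}
\label{subsec:prf}

If $\bb$ and $\bb'$ have different weights, then both sides in
Theorem~\ref{thm:fusion} vanish. So let $\bb,\bb' \in \CZ(\bl)_{\nu}$. Let
$\nu_{k}$ be the weight of $b_{k}$, and consider the section
\begin{equation*}
z^{\bn}=(z-x_{1})^{\nu_{1}} \cdots (z-x_{n})^{\nu_{n}}
\end{equation*}
of $LT$. It normalizes $LU$.

Since $G/U$ is quasi-affine, $LU/L^{+}U \to LG/L^{+}G$ is a locally closed
embedding; the proof of \cite[Proposition~1.2.6]{Zhu} applies over $\BA^{n}$
without change. Let $\CS \subset \CG^{\bl}$ be the inverse image of
$z^{\bn} \cdot LU/L^{+}U$ under the product map $\CG^{\bl} \to LG/L^{+}G$. It
is a locally closed subscheme. Let $\ti{\CS} \subset \CP^{\bl}$ be the closed
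subscheme on which the product $g$ lies in $z^{\bn}LU$. The projection
\begin{equation*}
q:\ti{\CS} \to \CS
\end{equation*}
is the pullback of $LU \to LU/L^{+}U$, and hence is an $L^{+}U$-torsor.

The group scheme $L^{+}U$ is the limit of a tower of extensions by vector
groups over $\BA^{n}$. As a scheme it is isomorphic to
$\BA^{n} \times \BA^{\infty}$, because every element of $\CO_{x}$ has a unique
expansion in the monomials $z^{i}p_{x}^{l}$, $0 \le i<n$, $l \ge 0$. Therefore
$q$ is an affine fibration.

As sets, we have
\begin{equation*}
\CS|_{\Omega}=\Omega \times \prod_{k=1}^{n}
 \bigl(\Gr^{\lambda_{k}} \cap S_{\nu_{k}}\bigr), \qquad
\CS|_{\Delta}=\Delta \times \bigl(\Gr^{\bl} \cap \mul^{-1}(S_{\nu})\bigr).
\end{equation*}
Hence $\CY(\bb')$ is a closed subvariety of $\CS$. Also $\CX(\bb) \cap \CS$ is
the closure of $\Omega \times b_{1} \times \cdots \times b_{n}$ in $\CS$, and
it is open in $\CX(\bb)$ because $\CS$ is locally closed. We set
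\begin{equation*}
\ti{\CX}=q^{-1}(\CX(\bb) \cap \CS), \qquad \ti{\CY}=q^{-1}(\CY(\bb')).
\end{equation*}
By Lemma~\ref{lem:fib}\,(1), these are integral closed subschemes of
$\ti{\CS}$.

We make the same constructions with $\bl^{*}$, $\iota(\bb)$, $\iota(\bb')$ in
place of $\bl$, $\bb$, $\bb'$, and denote the results by $\ti{\CS}^{*}$,
$\ti{\CX}^{*}$, $\ti{\CY}^{*}$. The weights of the entries of $\iota(\bb)$ are
$-\nu_{n},\dots,-\nu_{1}$. The formula
\begin{equation*}
J\bigl(x_{1},\dots,x_{n};[g_{1},\dots,g_{n}]\bigr)=
 \bigl(x_{n},\dots,x_{1};[g_{n}^{-1},\dots,g_{1}^{-1}]\bigr)
\end{equation*}
defines an isomorphism of schemes $J:\CP^{\bl} \to \CP^{\bl^{*}}$, whose
inverse is given by the same formula. It replaces the product $g$ by $g^{-1}$.
Since $(z^{\bn}LU)^{-1}=(z^{\bn})^{-1}LU$, it restricts to an isomorphism
$\ti{\CS} \to \ti{\CS}^{*}$. It also preserves the ideal $\Fq$.

\begin{claim}
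We have $J(\ti{\CX})=\ti{\CX}^{*}$ and $J(\ti{\CY})=\ti{\CY}^{*}$.
\end{claim}

\noindent
{\it Proof of Claim.}
By symmetry, it is enough to prove the inclusions
$J(\ti{\CX}) \subset \ti{\CX}^{*}$ and $J(\ti{\CY}) \subset \ti{\CY}^{*}$. By
Lemma~\ref{lem:fib}\,(1), it is enough to check them on the $\BC$-points lying
over $\Omega \times b_{1} \times \cdots \times b_{n}$ and over
$\Delta \times (b'_{1} \ltimes \cdots \ltimes b'_{n})$, respectively.

Take a point of the first kind, with product $g$. The expansion of $z^{\bn}$ at
$z=x_{k}$ is $t^{\nu_{k}}c_{k}$ for some $c_{k} \in T(\CO)$, since the $x_{l}$
are distinct. Thus $g^{(k)} \in U(\CK)t^{\nu_{k}}c_{k}$. As
$[g^{(k)}] \in b_{k}$, this gives $g^{(k)} \in \ti{b}_{k}c_{k}$. It follows
that
\begin{equation*}
\bigl[(g^{(k)})^{-1}\bigr] \in c_{k}^{-1}\,\iota(b_{k})=\iota(b_{k}),
\end{equation*}
because MV cycles are stable under $T(\CO)$. So the image of our point under
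$J$ lies over $\Omega \times \iota(b_{n}) \times \cdots \times \iota(b_{1})$,
and hence in $\ti{\CX}^{*}$.

A point of the second kind has the form $(x;[g_{1},\dots,g_{n-1},g_{n}h])$ with
$x \in \Delta$, $g_{k} \in \ti{b'_{k}}$, and $h \in G(\CO)$. Both
$g_{1} \cdots g_{n}$ and $g_{1} \cdots g_{n}h$ lie in $U(\CK)t^{\nu}$, so
$h \in U(\CK) \cap G(\CO)=U(\CO)$. As $\ti{b'_{n}}$ is stable under right
multiplication by $U(\CO)$, we may take $h=1$. The image under $J$ is then
$(x;[g_{n}^{-1},\dots,g_{1}^{-1}])$. It lies over
$\Delta \times (\iota(b'_{n}) \ltimes \cdots \ltimes \iota(b'_{1}))$, and hence
in $\ti{\CY}^{*}$. \qed

\medskip

We can now finish the proof of Theorem~\ref{thm:fusion}. By the claim, the
following four inclusions are equivalent:
\begin{equation*}
\CY(\bb') \subset \CX(\bb), \qquad \ti{\CY} \subset \ti{\CX}, \qquad
\ti{\CY}^{*} \subset \ti{\CX}^{*}, \qquad
\CY(\iota(\bb')) \subset \CX(\iota(\bb)).
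\end{equation*}
If they fail, then both numbers in the theorem vanish by
Theorem~\ref{thm:BGL}.

Suppose that they hold, and let $A$, $\ti{A}$, $\ti{A}^{*}$, $A^{*}$ be the
local rings of the four larger schemes along the four smaller ones, in this
order. All these schemes are reduced, so $J$ induces an isomorphism
$\ti{A} \cong \ti{A}^{*}$ that respects $\Fq$. Applying
Lemma~\ref{lem:fib}\,(2) on each side, we find that for all $k \ge 1$ the rings
\begin{equation*}
A/\Fq^{k}A, \qquad \ti{A}/\Fq^{k}\ti{A}, \qquad
\ti{A}^{*}/\Fq^{k}\ti{A}^{*}, \qquad A^{*}/\Fq^{k}A^{*}
\end{equation*}
have the same length. By Theorem~\ref{thm:BGL} and Remark~\ref{rem:samuel}, we
conclude that $a(\bb,\bb')=a(\iota(\bb),\iota(\bb'))$. \qed

\appendix
\section{Appendix: On extremal vectors.}
\setcounter{subsection}{1}
\setcounter{thm}{0}

The following lemma was used in \S\ref{subsec:chev}. It is a well-known
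consequence of the Chamber Ansatz of Berenstein and Zelevinsky \cite{BZ}, and
we include a direct proof.

\begin{lem} \label{lem:field}
The ring $R$ is a commutative domain, and its field of fractions is generated
over $\BC$ by the extremal vectors $v(b_{\gamma})$.
\end{lem}

\begin{proof}
Let $T^{\vee}$ be the maximal torus of $G^{\vee}$, and let $N^{\vee}$ be the
unipotent subgroup generated by the $\exp(cE_{j})$. For $v \in L(\lambda)$, let
$\ell(v)$ be the coefficient of $v(b_{\lambda})$ in $v$. Sending $v$ to the
function $(h,u) \mapsto \ell(huv)=\lambda(h)\ell(uv)$ defines a ring
homomorphism $R \to \BC[T^{\vee} \times N^{\vee}]$. It is injective, because
every nonzero $N^{\vee}$-submodule of $L(\lambda)$ contains $v(b_{\lambda})$.
So $R$ is a commutative domain.

Let $\omega_{j}$ be the fundamental weights of $G^{\vee}$. The vectors
$v(b_{\omega_{j}})$ generate $\BC(T^{\vee})$. It remains to show that the
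functions $u \mapsto \ell(u\,v(b_{w\omega_{j}}))$, which correspond to the
ratios $v(b_{w\omega_{j}})/v(b_{\omega_{j}})$, generate $\BC(N^{\vee})$.

Take a reduced word $(i_{1},\dots,i_{m})$ for $w_{0}$, and put
\begin{equation*}
w_{k}=s_{i_{1}} \cdots s_{i_{k}}, \qquad
g_{k}=\exp(c_{1}E_{i_{1}})\ol{s}_{i_{1}} \cdots
      \exp(c_{k}E_{i_{k}})\ol{s}_{i_{k}}.
\end{equation*}
The formula $u=g_{m}\ol{w}_{0}^{-1}$ defines coordinates $c_{1},\dots,c_{m}$ on
$N^{\vee}$, and $u\ol{w}_{k} \in g_{k}N^{\vee}$ for every $k$. Fix $k$, and
write $i=i_{k}$ and $v=v(b_{\omega_{i}})$. Since
$\exp(c_{k}E_{i})\ol{s}_{i}v=c_{k}v+F_{i}v$, we have
\begin{equation*}
\ell\bigl(u\,v(b_{w_{k}\omega_{i}})\bigr)=\ell(g_{k}v)
 =c_{k}\,\ell(g_{k-1}v)+\ell(g_{k-1}F_{i}v).
\end{equation*}
Here $\ell(g_{k-1}v)$ and $\ell(g_{k-1}F_{i}v)$ are polynomials in
$c_{1},\dots,c_{k-1}$. The first is nonzero, since it equals
$\ell(u\ol{w}_{k-1}v)$. By induction on $k$, every $c_{k}$ lies in the field
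generated by the functions in question.
\end{proof}

\end{document}
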